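\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[section]{placeins}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
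\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}

\title[A short proof of the classification of $G$-g.o. metrics]{A short proof of the classification of $G$-g.o. metrics on $G/H$ with $G$ compact simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Chen, Chen, Yan and Zhu that lists the $G$-geodesic orbit metrics on $G/H$, for $G$ compact simple and $H$ any closed subgroup. The geodesic graph is a rational map, and a trace inequality shows that it has no poles unless the isotropy algebra has a simple ideal whose Killing form is at least half the ambient one. Such ideals form a short list, and each is treated by elementary arguments that allow an arbitrary complementary ideal. No earlier classification of geodesic orbit metrics is used.
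\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout the paper, $G$ is a compact connected Lie group whose Lie algebra $\g$ is simple, and $H$ is a proper closed subgroup, possibly disconnected, with Lie algebra $\h$. An invariant Riemannian metric on $G/H$ is \emph{$G$-geodesic orbit}, or \emph{$G$-g.o.}, when all its geodesics are orbits of one-parameter subgroups of $G$ \cite{KoVa1991}. These metrics were recently determined by H.~Chen, Z.~Chen, Yan and Zhu \cite{CCYZ}. We give a new and much shorter proof of their theorem.

Let $Q$ be the negative of the Killing form $B_\g$, and let $\m=\h^\perp$. We write $P_U$ for the orthogonal projection onto a subspace $U$, and $\ominus$ for a relative orthogonal complement. An invariant metric has the form $g(u,v)=Q(C^{-1}u,v)$, where the \emph{cometric} $C$ is a positive self-adjoint $H$-equivariant operator on $\m$. The metric is \emph{normal} when $C$ is scalar.

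\begin{maintheorem}[\cite{CCYZ}]\label{thm:main}
If no automorphism of $\g$ carries $(\g,\h)$ to an entry of Table~\ref{tab:one} or Table~\ref{tab:two}, then the $G$-g.o. metrics on $G/H$ are the normal ones. In entries 7 and 11, the $G$-g.o. cometrics are exactly the operators \eqref{eq:seven} and \eqref{eq:eleven}. In each other entry, they are exactly the operators that act on the listed summands of $\m$ by arbitrary positive scalars. Thus every entry admits nonnormal $G$-g.o. metrics, except entry 1 when $w=0$.
\end{maintheorem}

\begin{table}[htbp]
\centering\small
\caption{Families in the unitary and symplectic groups.}\label{tab:one}
\begin{tabular}{@{}lllll@{}}
\toprule
& $\g$ & $\h$ & Range & Summands\\
\midrule
1 & $\su(d+q)$ & $\su(d)\oplus\fr$ & $d>q\ge1$ & $\R w$, \ $\m\ominus\R w$\\
2 & $\su(2n+1)$ & $\spp(n)$ & $n\ge2$ & $\su(2n)\ominus\spp(n)$, \ $\C^{2n}$, \ $\R T$\\
3 & $\su(2n+1)$ & $\spp(n)\oplus\R T$ & $n\ge2$ & $\su(2n)\ominus\spp(n)$, \ $\C^{2n}$\\
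4 & $\spp(n)$ & $\spp(n-1)$ & $n\ge2$ & $\spp(1)$, \ $\HH^{n-1}$\\
5 & $\spp(n)$ & $\spp(n-1)\oplus\fu(1)$ & $n\ge2$ & $\spp(1)\ominus\fu(1)$, \ $\HH^{n-1}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering\small
\caption{Families in the orthogonal and exceptional groups.}\label{tab:two}
\begin{tabular}{@{}lllll@{}}
\toprule
& $\g$ & $\h$ & Range & Summands\\
\midrule
6 & $\so(2n+1)$ & $\fu(n)$ & $n\ge2$ & $\Lambda^2\C^n$, \ $\C^n$\\
7 & $\so(2n+1)$ & $\su(n)$ & $n\ge2$ & see \eqref{eq:seven}\\
8 & $\so(2n)$ & $\su(n)$ & $n\ge3$ odd & $\Lambda^2\C^n$, \ $\R J$\\
9 & $\so(8+q)$ & $\spin(7)\oplus\fr$ & $1\le q\le3$ & $\so(8)\ominus\spin(7)$ and its complement\\
10 & $\so(9)$ & $\g_2\oplus\fr$ & & $\so(7)\ominus\g_2$ and its complement\\
11 & $\so(8)$ & $\g_2$ & & see \eqref{eq:eleven}\\
12 & $\mathfrak e_6$ & $\so(10)$ & & $\R$, \ $\C^{16}$\\
\bottomrule
\end{tabular}
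\end{table}

All embeddings are the standard ones, and $\spin(7)$ acts on $\R^8$ by the spin representation. In entries 1, 9 and 10, the ideal $\fr$ is any subalgebra of the centralizer of the first ideal for which $H$ is closed. We have put
\[
z=i\diag(qI_d,-dI_q),\qquad w=P_\m z,\qquad T=i\diag(I_{2n},-2n),\qquad J=iI_n\in\fu(n).
\]
The cometrics in entry 7 are
\begin{equation}\label{eq:seven}
aI_{\Lambda^2\C^n}\oplus bI_{\C^n}\oplus tI_{\R J},\qquad a,b>0,\qquad
t=\begin{cases}a,&n\text{ even},\\ ((n-1)a+b)/n,&n\text{ odd}.\end{cases}
\end{equation}
In entry 11 we have $\m=\R^7\otimes\R^2$, and the cometrics are
\begin{equation}\label{eq:eleven}
I_{\R^7}\otimes P,\qquad P\text{ a positive definite symmetric }2\times2\text{ matrix}.
\end{equation}

\begin{maincorollary}[\cite{CCYZ}]\label{cor:main}
The $G$-g.o. cometrics on $G/H$ span a space of dimension at most three, which depends only on $(\g,\h)$. The dimension is three precisely in entries 2 and 11.
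\end{maincorollary}

We outline the proof. For a proper simple subalgebra $\s\subset\g$, define $\kappa(\s)$ by $B_\s=\kappa(\s)B_\g|_\s$, and call $\s$ \emph{large} if $\kappa(\s)\ge1/2$. The main step is Theorem~\ref{thm:rigid}: \emph{if no simple ideal of $\h$ is large, then every $G$-g.o. metric is normal.} Its proof has no case analysis. We show that the vectors of $\m_\C$ with a nonzero stabilizer algebra have codimension at least two. The geodesic graph therefore has no poles, so it is linear, and a theorem of Kostant gives normality. It remains to examine the large subalgebras, which have Dynkin index one and fill one table. For most of them, it suffices to observe that two vectors of $\m$ are conjugate under $G$.

We now indicate the relation to earlier work. The proof in \cite{CCYZ} builds on the classifications for maximal rank \cite{AlNi2009}, two isotropy summands \cite{ChNi2019}, simple isotropy \cite{ChNiNi2023}, abelian isotropy \cite{So2021} and fibrations over symmetric spaces \cite{Ta1999}. It also uses the generic stabilizers computed in \cite{BeKo2021}, and it runs through all embedded simple subalgebras of the exceptional algebras. We need none of these classifications, and only the large subalgebras. We do take several ideas from \cite{CCYZ}, with proofs included. They are the constancy of the energy on adjoint orbits, which rests on an observation of T\'oth \cite{To2010}, the splitting defined by a simple ideal, and the use of Gram matrices. The verifications that the listed metrics are $G$-g.o. are close to those in \cite{CCYZ,ChNiNi2023,Ta1999}, and entry 11 goes back to \cite{Zi1996}.

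The other ingredients also have a history. Geodesic graphs were introduced by Szenthe \cite{Sz1976}, and the link between their linearity and natural reductivity is developed in \cite{KoVa1991}. The trace inequality is due to Andreev, Vinberg and Elashvili \cite{AVE1967}. Codimension estimates by slices are a standard method of Schwarz \cite{Sc1995}, and the one representation that obstructs our estimate is a known exception in that theory \cite{HeSc2013}. Losev \cite{Lo2007} listed the large subalgebras and used them to compute Cartan spaces, and our reduction is analogous to his. The problem is also related to Knop's little Weyl group \cite{Kn1990}, computed in \cite{Lo2010}, but we do not use that theory. What is new here is Theorem~\ref{thm:rigid} and the resulting route to Theorem~\ref{thm:main}.

Besides standard Lie theory and invariant theory, we quote the geodesic lemma, Kirwan's connectedness theorem, Kostant's theorem on naturally reductive metrics, and Dynkin's description of the subalgebras of index one. Each is stated where it is used.

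Section~\ref{sec:prelim} contains the algebraic formulation, and Section~\ref{sec:rigid} proves the rigidity theorem. Section~\ref{sec:large} lists the large subalgebras and collects the tools for treating them. Sections~\ref{sec:su}--\ref{sec:exc} go through the list, and Section~\ref{sec:final} concludes the proof.

\section{Preliminaries}\label{sec:prelim}

In this section, we express the g.o. condition as a linear condition and show that the energy is constant on adjoint orbits.

Let $\V(\g,\h)$, or simply $\V$, be the vector space of self-adjoint operators $D$ on $\m$ with the following property:
\begin{equation}\label{eq:go}
\text{for every }X\in\m\text{, some element of }DX+\h\text{ commutes with }X.
\end{equation}
It contains $I$. For $D\in\V$ we always write $F(X)=Q(DX,X)$. The geodesic lemma (\cite[Proposition~2.1]{KoVa1991}, in the form of \cite[Lemma~1]{ChNiNi2023}) says that an invariant metric is $G$-g.o. if and only if its cometric satisfies \eqref{eq:go}.

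The next lemma is \cite[Lemma~3.1]{CCYZ}. It uses Kirwan's theorem that, for a Hamiltonian action of a compact connected group on a compact connected symplectic manifold, every fiber of the moment map is connected (\cite{Ki1984}; see also \cite[Theorem~1.1]{LMTW1998}).

\begin{lemma}\label{lem:conj}
If $D\in\V$ and $X,X'\in\m$ are conjugate under $G$, then $F(X)=F(X')$.
\end{lemma}
\begin{proof}
The group $H^0$ acts on the orbit $\mathcal O=\Ad(G)X$ with moment map $P_\h$, whose zero fiber is $\mathcal O\cap\m$. This real algebraic set is therefore connected, so $X$ and $X'$ are joined in it by a continuous path $Y(t)$ that is $C^1$ outside finitely many points. At a point of differentiability, write $\dot Y=[U,Y]\in\m$ and choose $A\in DY+\h$ commuting with $Y$. Then
\[
\tfrac12\tfrac{d}{dt}F(Y)=Q(DY,\dot Y)=Q(A,[U,Y])=Q([Y,A],U)=0.\qedhere
\]
\end{proof}

For a root $\alpha$ of $\g$, let $\su(2)_\alpha$ be the subalgebra generated by its real root plane.

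\begin{corollary}\label{cor:conj}
\begin{enumerate}
\item The $G$-g.o. cometrics on $G/H$ are exactly the positive definite elements of $\V(\g,\h)$.
\item If unit vectors $X,X'\in\m$ lie in $\su(2)_\alpha$ and $\su(2)_\beta$ with $|\alpha|=|\beta|$, then $F(X)=F(X')$ for every $D\in\V$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:conj}, every element of $\V$ commutes with $\Ad(H)$, which gives (1). For (2), roots of equal length are conjugate under the Weyl group, and the unit vectors of $\su(2)$ form a single adjoint orbit.
\end{proof}

\begin{lemma}\label{lem:compress}
If $\s\subset\h$ and $D\in\V(\g,\s)$, then $P_\m D|_\m\in\V(\g,\h)$.
\end{lemma}
\begin{proof}
For $X\in\m$ we have $DX+\s\subset P_\m DX+\h$.
\end{proof}

\section{Rigidity without large ideals}\label{sec:rigid}

In this section, we prove that a nonnormal $G$-g.o. metric forces $\h$ to have a large simple ideal. We begin with two statements about representations.

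Let a compact group $L$ act orthogonally on a real vector space $V$. Define a quadratic form on its Lie algebra $\fl$ by
\[
e_V(Z)=\tr_\fl(Z^2)-\tr_V(Z^2).
\]
Both traces are nonpositive. If $L'\subset L$ is a closed subgroup and $V\cong(\fl/\fl')\oplus N$ as $L'$-modules, then additivity of traces gives
\begin{equation}\label{eq:slice}
e_V|_{\fl'}=e_N,
\end{equation}
where $e_N$ is formed for the group $L'$.

\begin{lemma}[\cite{AVE1967}]\label{lem:ave}
If $v\in V$ lies on a principal orbit, then $e_V\le0$ on its stabilizer $\fl_v$.
\end{lemma}
\begin{proof}
The stabilizer acts trivially on the normal space $N$ of the orbit. By \eqref{eq:slice}, we have $e_V(Z)=\tr_{\fl_v}(Z^2)\le0$ for $Z\in\fl_v$.
\end{proof}

We use three standard facts on linear actions of the reductive group $L_\C$; see \cite{PoVi1994}. Every orbit closure contains a closed orbit. The stabilizer of a point on a closed orbit is reductive (Matsushima's criterion). The real invariant polynomials separate the orbits of $L$ in $V$.

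\begin{proposition}\label{prop:codim}
If $e_V$ is positive definite, then the algebraic set
\[
\Sigma(V)=\{v\in V_\C:(\fl_\C)_v\ne0\}
\]
is empty or has codimension at least two in $V_\C$.
\end{proposition}
\begin{proof}
We use induction on $\dim L$, the case $\fl=0$ being trivial. We may assume that $L$ is connected and, after splitting off the fixed subspace, that $V^L=0$. By Lemma~\ref{lem:ave}, principal stabilizers are finite, so $\Sigma(V)\ne V_\C$. Suppose that $\Sigma(V)$ has an irreducible component $Y$ of codimension one. It is stable under $L_\C$.

We claim that $Y$ contains no closed orbit $L_\C v$ with $v\ne0$. Otherwise the stabilizer of $v$ is reductive. After moving $v$ in its orbit, this stabilizer equals $L'_\C$ for a closed subgroup $L'\subset L$, and $\dim L'<\dim L$ because $V^L=0$. The $L'$-module $(\fl/\fl')_\C\cong\fl_\C v$ embeds in $V_\C$. A real module is determined by its complexification, so $V\cong(\fl/\fl')\oplus N$ for a real $L'$-module $N$. We identify $N_\C$ with an invariant complement of $\fl_\C v$ in $V_\C$. For $n\in N_\C$, consider the linear map
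\[
\fl_\C/\fl'_\C\longrightarrow V_\C/N_\C,\qquad Z\longmapsto Z(v+n).
\]
It is bijective for $n=0$, hence for all small $n$. For such $n$, an element that annihilates $v+n$ lies in $\fl'_\C$ and annihilates $n$. Thus, near the origin, $\Sigma(N)$ contains the set $\{n:v+n\in Y\}$. This is the zero set of a single polynomial that vanishes at the origin, so it has codimension at most one. Since $e_N$ is positive definite by \eqref{eq:slice}, this contradicts the induction hypothesis. The claim follows.

Consequently every homogeneous invariant of positive degree vanishes on $Y$. One of them is the complexification $f$ of the squared norm. If $\dim V\le2$, then $L$ is a circle rotating a plane, and $\Sigma(V)=\{0\}$ has codimension two. Hence $\dim V\ge3$, the polynomial $f$ is irreducible, and $Y=\{f=0\}$. So $f$ divides every homogeneous invariant of positive degree, and all invariants are polynomials in $f$. Therefore $L$ is transitive on the unit sphere of $V$, with finite stabilizers. This sphere is simply connected, so it is diffeomorphic to $L$. The only spheres of positive dimension that are Lie groups are $S^1$ and $S^3$. Thus $L=\SU(2)$ and $V=\HH$. But then $e_V(Z)=-8+4<0$ for $Z=\diag(i,-i)$, a contradiction.
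\end{proof}

Now let $\fl\subsetneq\g$ and $V=\fl^\perp$, so that $e_V=2B_\fl-B_\g|_\fl$. Write $Z=Z_0+\sum_iZ_i$, with $Z_0$ central in $\fl$ and $Z_i$ in the simple ideals $\fl_i$. Then
\begin{equation}\label{eq:e}
e_V(Z)=Q(Z_0,Z_0)+\sum_i\bigl(1-2\kappa(\fl_i)\bigr)Q(Z_i,Z_i).
\end{equation}

We also need Kostant's theorem \cite[Theorem~4]{Ko1956}. Let $\fn$ be an $\Ad(H^0)$-invariant complement of $\h$, and let $g$ be an invariant inner product on $\fn\cong\g/\h$ with $g(u,[u,u'])=0$ for all $u,u'\in\fn$. The theorem extends $g$ to an invariant symmetric bilinear form on the ideal $\fn+[\fn,\fn]$, for which $\fn$ is orthogonal to the intersection of this ideal with $\h$. As $\g$ is simple, the ideal is $\g$ and the form is a multiple of $Q$. Hence $\fn=\m$ and $g$ is normal.

\begin{theorem}\label{thm:rigid}
If no simple ideal of $\h$ is large, then $\V(\g,\h)=\R I$.
\end{theorem}
\begin{proof}
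Let $C\in\V$. After adding a scalar, we may assume that $C$ is positive definite. By \eqref{eq:e} and Proposition~\ref{prop:codim}, the set $\Sigma=\Sigma(\m)$ has codimension at least two in $\m_\C$.

Fix a basis $Z_1,\dots,Z_k$ of $\h$. The vectors $[Z_1,X],\dots,[Z_k,X],[CX,X]$ are linearly dependent for all $X\in\m$, hence for all $X\in\m_\C$. The first $k$ are independent when $X\notin\Sigma$. For such $X$ there is a unique $Z(X)\in\h_\C$ with
\[
[CX-Z(X),X]=0,
\]
and $Z$ is a regular map on $\m_\C\setminus\Sigma$ by Cramer's rule. A nonconstant denominator would vanish on a hypersurface, so $Z$ is a polynomial map. By uniqueness, it is homogeneous of degree one, real and $H^0$-equivariant. Thus $Z\colon\m\to\h$ is linear.

The subspace $\fn=\{CX-Z(X):X\in\m\}$ is an invariant complement of $\h$. For $u=CX-Z(X)$ and $u'\in\fn$, the metric $g$ with cometric $C$ satisfies
\[
g(u,[u,u'])=Q(X,[u,u'])=Q([X,u],u')=0.
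\]
By Kostant's theorem, $C$ is scalar.
\end{proof}

\section{Large simple ideals}\label{sec:large}

In this section, we list the large subalgebras and prove two lemmas on isotropy algebras that contain one as an ideal.

For a simple subalgebra $\s\subsetneq\g$, let $\fc$ be its centralizer, and put
\[
\fk=\s\oplus\fc,\qquad \p=\fk^\perp.
\]
Then $\fk$ is the Lie algebra of $K=N_G(\s)^0$. We regard $\so(5)$ as $\spp(2)$ and $\so(6)$ as $\su(4)$ when they occur as the ambient algebra.

The following list is contained in \cite[Proposition~3.5]{Lo2007}. We recall how it follows from \cite{Dy1957}.

\begin{proposition}\label{prop:list}
Up to automorphisms of $\g$, the large subalgebras are those in Table~\ref{tab:large}.
\end{proposition}

\begin{table}[htbp]
\centering\small
\caption{The large subalgebras. For exceptional $\g$, the column $\p$ gives the dimensions of the real irreducible $K$-summands.}\label{tab:large}
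\begin{tabular}{@{}llll@{}}
\toprule
$\g$ & $\s$ & $\fc$ & Range\\
\midrule
$\su(d+q)$ & $\su(d)$ & $\fu(q)$ & $d\ge2$, \ $1\le q\le d$\\
$\su(2n+q)$ & $\spp(n)$ & $\fu(q)$ & $n\ge2$, \ $0\le q\le2$\\
$\spp(d+q)$ & $\spp(d)$ & $\spp(q)$ & $d\ge1$, \ $1\le q\le d+1$\\
$\so(d+q)$ & $\so(d)$ & $\so(q)$ & $d+q\ge7$, \ $1\le q\le d-2$\\
$\so(7+q)$ & $\g_2$ & $\so(q)$ & $0\le q\le3$\\
$\so(8+q)$ & $\spin(7)$ & $\so(q)$ & $0\le q\le4$\\
$\so(2n+q)$ & $\su(n)$ & $\R J\oplus\so(q)$ & $2n+q\ge7$, \ $0\le q\le2$\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{@{}lllll@{\qquad\quad}lllll@{}}
\toprule
$\g$ & $\s$ & $\fc$ & $\p$ & $\kappa$ & $\g$ & $\s$ & $\fc$ & $\p$ & $\kappa$\\
\midrule
$G_2$ & $A_2$ & $0$ & $6$ & $3/4$ & $E_6$ & $A_5$ & $A_1$ & $40$ & $1/2$\\
$G_2$ & $A_1$ (long) & $A_1$ (short) & $8$ & $1/2$ & $E_6$ & $D_4$ & $\R^2$ & $16+16+16$ & $1/2$\\
$F_4$ & $B_4$ & $0$ & $16$ & $7/9$ & $E_7$ & $E_6$ & $\R$ & $54$ & $2/3$\\
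$F_4$ & $D_4$ & $0$ & $8+8+8$ & $2/3$ & $E_7$ & $D_6$ & $A_1$ & $64$ & $5/9$\\
$F_4$ & $B_3$ & $\R$ & $14+16$ & $5/9$ & $E_7$ & $F_4$ & $A_1$ & $78$ & $1/2$\\
$E_6$ & $F_4$ & $0$ & $26$ & $3/4$ & $E_7$ & $B_5$ & $A_1$ & $11+64$ & $1/2$\\
$E_6$ & $D_5$ & $\R$ & $32$ & $2/3$ & $E_8$ & $E_7$ & $A_1$ & $112$ & $3/5$\\
$E_6$ & $B_4$ & $\R$ & $9+32$ & $7/12$ & & & & & \\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
We have $\kappa(\s)=h^\vee(\s)/(j\,h^\vee(\g))$, where the positive integer $j$ is the Dynkin index of $\s$ in $\g$. The dual Coxeter number $h^\vee$ equals $n$, $n+1$, $n-2$ for $\su(n)$, $\spp(n)$, $\so(n)$ (with $n\ge5$ in the last case), and $4,9,12,18,30$ for $G_2,F_4,E_6,E_7,E_8$. Moreover $h^\vee(\s)<h^\vee(\g)$ \cite[Lemma~3.3]{Lo2007}, as one sees by comparing ranks for exceptional $\g$ and smallest modules for classical $\g$. So $\s$ is large exactly when
\begin{equation}\label{eq:large}
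j=1\quad\text{and}\quad 2h^\vee(\s)\ge h^\vee(\g).
\end{equation}

For $\g=\su(N)$ or $\spp(N)$, the condition $j=1$ means that the complex defining module has index one as an $\s$-module. For $\g=\so(N)$, it means that this module has index two. The index is additive and vanishes only on trivial modules. Up to automorphisms of $\s$, the irreducible modules of index one are the defining modules of $\su(n)$ and $\spp(n)$. Those of index two are the defining modules of $\so(n)$, $n\ge5$, and of $\g_2$, and the spin module of $\spin(7)$ \cite{Dy1957}. In $\so(N)$, a module of index one must be paired with its dual. The inequality in \eqref{eq:large} now gives the first part of the table, together with $\spp(2)\subset\so(8)$, which triality carries to the standard $\so(5)$.

For exceptional $\g$, Dynkin's tables \cite{Dy1957} show that \eqref{eq:large} holds for the fifteen listed classes only. Eleven of them are root subalgebras. The others are $F_4\subset E_6\subset E_7$ (two classes), $B_4\subset D_5\subset E_6$ and $B_5\subset D_6\subset E_7$. The columns $\fc$ and $\p$ record their standard branchings.
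\end{proof}

From now on, $\s$ is a large ideal of $\h$. Then $\h=\s\oplus\fr$ with $\fr\subset\fc$, and
\[
\m=\ff\oplus\p,\qquad \ff=\fc\ominus\fr.
\]
Since $I\in\V$, we may assume $D|_\p=0$ whenever we know that $D\in\V$ is scalar on $\p$. The next lemma is a variant of \cite[Lemmas~3.11 and~3.12]{CCYZ}.

\begin{lemma}\label{lem:ideal}
Let $D\in\V(\g,\h)$.
\begin{enumerate}
\item The operator $D$ preserves $\ff$ and $\p$, and $D|_\p$ commutes with $K$. If $K$ has maximal rank and all roots occurring in $\p$ have the same length, then $D|_\p$ is scalar.
\item Suppose that $D|_\p=0$. For any $y\in\ff$ and $x\in\p$, there is $A\in\fk$ with
\[
[A,y]=[A,x]=0,\qquad P_\m A=Dy.
\]
\item Suppose that $D|_\p=0$. If $\fk_x\subset\s$ for some $x\in\p$, then $D=0$. Such an $x$ exists if $\kappa(\s)=1/2$ and no simple ideal of $\fc$ is large.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subspace $\ff$ consists of the $\s$-fixed vectors of $\m$, so $D$ preserves it and its complement. By Lemma~\ref{lem:conj}, $F|_\p$ is $K$-invariant. If $K$ has maximal rank, then $\p$ is a sum of root planes, which are inequivalent irreducible modules of a maximal torus. Hence $D$ is scalar on each, and Corollary~\ref{cor:conj}(2) equates the scalars.

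(2) By \eqref{eq:go}, some $A\in Dy+\h\subset\fk$ commutes with $y+x$. The terms $[A,y]\in\fk$ and $[A,x]\in\p$ vanish separately.

(3) If $\fk_x\subset\s$, then the element $A$ in (2) lies in $\s$, so $Dy=0$. Under the last hypothesis, \eqref{eq:e} shows that the form $e_\p$ on $\fk$ is positive semidefinite with null space $\s$. By Lemma~\ref{lem:ave}, principal stabilizers lie in $\s$.
\end{proof}

\begin{lemma}\label{lem:herm}
Let $(\g,\s)$ be $(\so(2n),\su(n))$, $(E_6,D_5)$ or $(E_7,E_6)$, and write $\fc=\R\zeta$. Then $\V(\g,\fk)=\R I$. The space $\V(\g,\s)$ is spanned by $I$ and $P_{\R\zeta}$ for $n$ odd and for $(E_6,D_5)$, and it equals $\R I$ in the other cases.
\end{lemma}
\begin{proof}
The pair $(\g,\fk)$ is irreducible Hermitian symmetric. Hence $\V(\g,\fk)=\R I$ and $\V(\g,\s)\subset\R I+\R P_{\R\zeta}$. Let $r$ be its rank. There are strongly orthogonal roots $\gamma_1,\dots,\gamma_r$ in $\p$, and vectors $x_j$ in their root planes, such that the span $\mathfrak a$ of the $x_j$ meets every $K$-orbit in $\p$ \cite[Chapter~VIII]{He1978}. Write $\zeta=\zeta_0+\zeta_1+\dots+\zeta_r$, where $\zeta_j$ is the projection of $\zeta$ to $\su(2)_{\gamma_j}$ for $j\ge1$. Then $\zeta_0\in\fk$ commutes with $\zeta$ and with $\mathfrak a$.

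Normalize roots to have squared length two, and take for $\zeta$ the fundamental coweight. Then $|\zeta_j|^2=1/2$ for $j\ge1$, and $(|\zeta|^2,r)$ equals $(n/4,\lfloor n/2\rfloor)$, $(4/3,2)$ and $(3/2,3)$ in the three cases. So $\zeta_0\ne0$ exactly for $n$ odd and for $(E_6,D_5)$.

If $\zeta_0=0$, rotations in the commuting algebras $\su(2)_{\gamma_j}$ carry $\zeta$ into $\mathfrak a\subset\p$, and Lemma~\ref{lem:conj} gives $\V(\g,\s)=\R I$. If $\zeta_0\ne0$, then $Q(\zeta_0,\zeta)\ne0$, so a multiple of $\zeta_0$ lies in $\zeta+\s$. This verifies \eqref{eq:go} for $P_{\R\zeta}$ on $\R\zeta\oplus\mathfrak a$, and hence everywhere by conjugation under $K$.
\end{proof}

For the classical groups, we write off-diagonal blocks as
\[
x(\xi)=\begin{pmatrix}0&\xi\\-\xi^*&0\end{pmatrix}.
\]
If $A=\diag(A_1,A_2)$ commutes with $x(\xi)$, then it also commutes with $x(\xi)^2$, so
\begin{equation}\label{eq:gram}
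A_1\xi=\xi A_2,\qquad [A_2,\xi^*\xi]=0.
\end{equation}
To construct elements of $\V$, we use an obvious fact:
\begin{equation}\label{eq:scalar}
\text{on a proper subspace of }\C^k\text{, each imaginary scalar agrees with an element of }\su(k).
\end{equation}

\section{The unitary groups}\label{sec:su}

In this section, we treat the two kinds of large ideals in $\su(N)$, which lead to entries 1--3.

\begin{proposition}\label{prop:susu}
Let $\g=\su(d+q)$ and $\s=\su(d)$, with $1\le q\le d$. Then $\V=\R I+\R P_{\R w}$ if $q<d$, and $\V=\R I$ if $q=d$.
\end{proposition}
\begin{proof}
The $K$-module $\p$ is irreducible, so let $D\in\V$ vanish on $\p$. Suppose first that some $y=\diag(y_1,y_2)\in\ff$ has a nonscalar block $y_2$. Such elements are then dense in $\ff$. Choose an orthonormal basis of $\C^q$ in which all entries $(y_2)_{a1}$ with $a>1$ are nonzero. Choose $\xi$ so that $\xi^*\xi$ is diagonal with distinct positive entries, and let $A$ be given by Lemma~\ref{lem:ideal}(2) for $y$ and $x(\xi)$. The block $A_2$ is diagonal by \eqref{eq:gram}, and it commutes with $y_2$, so it is scalar. Thus $A\in\s\oplus\R z$, and $Dy\in\R w$. If $q=d$, then $\xi$ is invertible, so \eqref{eq:gram} makes $A$ a traceless scalar, and $Dy=0$. By density and self-adjointness, $D\in\R P_{\R w}$, and $D=0$ if $q=d$.

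If there is no such $y$, then $\ff\subset\R z$. Hence $\ff=\R w$ and again $D\in\R P_{\R w}$. For $q=d$, the matrix $z$ has the same spectrum as $x(dI_d)\in\p$, so $D=0$ by Lemma~\ref{lem:conj}.

Conversely, let $q<d$ and $X=c+x(\xi)$ with $c\in\fc$. The columns of $\xi$ span a proper subspace of $\C^d$. By \eqref{eq:scalar}, some $A\in\s$ satisfies $A\xi=i(d+q)\xi$. Then $z-A$ commutes with $X$, so $P_{\R z}\in\V(\g,\s)$. By Lemma~\ref{lem:compress}, $P_{\R w}\in\V(\g,\h)$.
\end{proof}

\begin{proposition}\label{prop:susp}
Let $\g=\su(2n+q)$ and $\s=\spp(n)$, with $n\ge2$ and $0\le q\le2$. For $q=1$, the space $\V$ consists of all operators that are scalar on each summand in entry 2 or entry 3. Otherwise $\V=\R I$.
\end{proposition}
\begin{proof}
Put $\fv=\su(2n)\ominus\spp(n)$. For $q=0$, the module $\m=\fv$ is irreducible. For $q>0$, the module $\p$ is the sum of the inequivalent irreducible $K$-modules $\fv$ and $\C^{2n}\otimes\C^q$.

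Let $q=2$. The element $i\diag(I_2,-I_2,0,\dots,0)\in\fv$ has the same spectrum as $x(\xi)$ when $\xi^*\xi=I_2$. So every $D\in\V$ is scalar on $\p$. Since $\kappa(\s)=1/2$ and $\su(2)\subset\fc$ is not large, Lemma~\ref{lem:ideal}(3) gives $\V=\R I$.

Let $q=1$, so that $\fc=\R T$. Lemma~\ref{lem:ideal}(1) shows that every $D\in\V$ has the stated form. For the converse, we may assume that $\h=\s$, by Lemma~\ref{lem:compress}, and that $D$ vanishes on $\C^{2n}$. Write $X=y+x(\xi)$ with $y\in\fv\oplus\R T$. After conjugation by $\Sp(n)$, both $y$ and $DX=Dy$ act by scalars on each summand of $\C^2\oplus\dots\oplus\C^2\oplus\C$. Applying \eqref{eq:scalar} in each $\C^2$, we find $A\in\su(2)^n\subset\s$ with $[A,x(\xi)]=[Dy,x(\xi)]$. Both $A$ and $Dy$ commute with $y$, so $Dy-A$ commutes with $X$.
\end{proof}

\section{The symplectic groups}\label{sec:sp}

In this section, we show that a large ideal of the isotropy algebra in $\spp(N)$ gives nonnormal metrics only in entries 4 and 5.

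\begin{proposition}\label{prop:sp}
Let $\g=\spp(d+q)$ and $\s=\spp(d)$, with $1\le q\le d+1$. Then $\V=\R I+\R P_\ff$ if $q=1$, and $\V=\R I$ if $q\ge2$.
\end{proposition}
\begin{proof}
The $K$-module $\p$ is irreducible, so let $D\in\V$ vanish on $\p$. If $q=1$, then $D$ is scalar on $\ff\subset\spp(1)$ by Corollary~\ref{cor:conj}(2). Conversely, let $y\in\ff$ and $x\in\p=\HH^d$. Since $\Sp(d)$ is transitive on spheres, $[y,x]=[A,x]$ for some $A\in\s$. Then $y-A$ commutes with $y+x$, so $P_\ff\in\V$.

Now let $q\ge2$ and $\ff\ne0$. Some element of $\ff$ has quaternionic rank at least two. Otherwise all nonzero elements of $\ff$ have the same image, since two skew-Hermitian matrices of rank one with different images have a sum of rank two. Then $\ff\subset\spp(1)$, and $\fr$ contains the off-diagonal block $\HH^{q-1}$. This block generates $\spp(q)$, contrary to $\ff\ne0$. Hence the elements of rank at least two are dense in $\ff$, and it suffices to prove $F(y)=0$ for each of them.

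Choose a basis of $\HH^q$ in which
\[
y=\diag(\mu_1\mathbf i,\dots,\mu_k\mathbf i,0,\dots,0),\qquad \mu_a>0,\quad k\ge2.
\]
Let $S$ be the Hermitian matrix supported on the first $k$ coordinates with $S_{aa}=a$ and, for $a<b$,
\[
S_{ab}=\begin{cases}\mathbf j,&\mu_a=\mu_b,\\ 1+\mathbf j,&\mu_a\ne\mu_b.\end{cases}
\]
For a suitable real $c$, the matrix $S+cI$ is positive semidefinite and singular. Since $d\ge q-1$, it equals $\xi^*\xi$ for some $d\times q$ matrix $\xi$. Let $A$ be given by Lemma~\ref{lem:ideal}(2) for $y$ and $x(\xi)$. Then $A_2$ commutes with $y$ and with $S$.

The first relation gives $A_2=\diag(B,B')$, where $B$ is a complex $k\times k$ matrix with $B_{ab}=0$ whenever $\mu_a\ne\mu_b$. Take the complex part of the second relation, at the entries with $\mu_a=\mu_b$. It shows that $B$ commutes with $\diag(1,\dots,k)$, so $B=\diag(\theta_1\mathbf i,\dots,\theta_k\mathbf i)$. The equations $\theta_a\mathbf iS_{ab}=S_{ab}\theta_b\mathbf i$ now give $\theta_a=-\theta_b$ for all $a\ne b$, and also $\theta_a=\theta_b$ when $\mu_a\ne\mu_b$. Hence $B=0$, unless $k=2$, $\mu_1=\mu_2$ and $\theta_1=-\theta_2$. In both cases $\sum_a\mu_a\theta_a=0$, so $F(y)=Q(A,y)=0$.
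\end{proof}

\section{The orthogonal groups}\label{sec:so}

In this section, we treat $\so(N)$ for $N\ge7$ and obtain entries 6--11. We use the fact that two singular real skew-symmetric matrices with the same spectrum are conjugate under $\SO(N)$.

\begin{proposition}\label{prop:soreal}
Let $\g=\so(d+q)$, and let $\s\subset\so(d)$ be $\so(d)$, $\g_2$ with $d=7$, or $\spin(7)$ with $d=8$, in the ranges of Table~\ref{tab:large}. Put $\fu=\so(d)\ominus\s$. Then $\V=\R I+\R P_\fu$ in entries 9 and 10. In entry 11, the space $\V$ consists of all $I\otimes P$ with $P$ symmetric. In all other cases, $\V=\R I$.
\end{proposition}
\begin{proof}
If $q=0$, then $\m=\fu$ is irreducible. Let $q\ge1$ and $D\in\V$, and leave entry 11 aside for the moment. The summands of $\p=\fu\oplus(\R^d\otimes\R^q)$ are inequivalent irreducible $K$-modules, except that $\fu$ may be zero. So $D$ is scalar on each, and we may assume that it vanishes on $\R^d\otimes\R^q$.

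Since $q<d$, every element of $\g$ of rank at most $2q$ is conjugate to some $x(\xi)$. By Lemma~\ref{lem:conj}, $F$ vanishes on all such elements of $\m$. These include $\ff\subset\so(q)$, so $D\in\R P_\fu$. They also include $\fu$ when $\s=\g_2$ and $q=3$, or $\s=\spin(7)$ and $q=4$. This proves necessity.

We next show that $P_\fu\in\V$ for $\s=\g_2$, $q\le2$, and for $\s=\spin(7)$, $q\le3$. Write $X=y+c+x(\xi)$ with $0\ne y\in\fu$ and $c\in\ff$. For $\g_2$, the operator $y$ is the cross product with a vector. It is a multiple of a complex structure on the orthogonal complement $\C^3$ of that vector, and its centralizer in $\s$ is $\su(3)$. For $\spin(7)$, the operator $y$ is Clifford multiplication by a vector. It is a multiple of a complex structure on $\R^8=\C^4$, and its centralizer in $\s$ is $\su(4)$. In both cases $\xi$ has fewer columns than the complex dimension. By \eqref{eq:scalar}, this centralizer contains an element $A$ with $A\xi=y\xi$. Then $y-A$ commutes with $X$.

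In entry 11, every equivariant self-adjoint operator on $\m=\R^7\otimes\R^2$ has the form $I\otimes P$. We have just shown that $\V$ contains the projection onto $\fu=\R^7\otimes\ell$, where $\ell\subset\R^2$ is a line. The triality automorphism with fixed algebra $\g_2$ preserves $\V$ and rotates $\R^2$ through $2\pi/3$. The projections onto the three rotates of $\ell$ span all symmetric $2\times2$ matrices.
\end{proof}

\begin{proposition}\label{prop:sosu}
Let $\g=\so(2n+q)$ and $\s=\su(n)$, with $2n+q\ge7$ and $0\le q\le2$. In entries 6--8, the space $\V$ is the span of the family in Theorem~\ref{thm:main}. In all other cases, $\V=\R I$.
\end{proposition}
\begin{proof}
The case $q=0$ is Lemma~\ref{lem:herm}. If $q=2$, then $K$ has maximal rank, all roots have the same length, $\kappa(\s)=1/2$ and $\fc$ is abelian. Parts (1) and (3) of Lemma~\ref{lem:ideal} give $\V=\R I$.

Let $q=1$, so that $\h$ is $\su(n)$ or $\fu(n)$. Identify $\fv=\Lambda^2\C^n$ with the skew-symmetric antilinear operators on $\C^n$. Every $D\in\V$ acts by scalars $a$ and $b$ on the inequivalent irreducible $K$-modules $\fv$ and $\C^n$. If $\h=\su(n)$, it also acts by a scalar $t$ on $\R J$. Put $k=\lfloor n/2\rfloor$, and choose $v\in\fv$ with $v^2=-I$ on $\C^{2k}$ and $v=0$ on its complement. For even $n$, the element $J$ is conjugate to $v$, so $t=a$. For odd $n$, it is conjugate to $v+x(\xi)$, where $\xi$ is a unit vector orthogonal to $\C^{2k}$. The matrices $J$, $v$ and $x(\xi)$ rotate $n$, $n-1$ and $1$ planes with unit speed. Hence Lemma~\ref{lem:conj} gives $nt=(n-1)a+b$.

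For the converse, by Lemma~\ref{lem:compress} it suffices to take $\h=\su(n)$ and $(a,b,t)=(1,0,2k/n)$. Let $X=v+\lambda J+x(\xi)$ with $v\in\fv$ arbitrary. Decompose $\C^n$ orthogonally into $k$ complex planes invariant under $v$ and, for odd $n$, a line in the kernel of $v$. Let $J'$ equal $J$ on the planes and zero on the line. Then $J'-tJ\in\su(n)$, so $y=v+\lambda J'$ lies in $DX+\h$. On each plane $\C^2=\R^4$, the operator $y$ lies in the ideal of $\so(4)$ complementary to $\su(2)$. As $\SU(2)$ is transitive on $S^3$, some $A\in\su(2)^k\subset\h$ satisfies $A\xi=y\xi$. Both $y$ and $A$ commute with $v+\lambda J$, so $y-A$ commutes with $X$.
\end{proof}

\section{The exceptional groups}\label{sec:exc}

In this section, we go through the fifteen exceptional rows of Table~\ref{tab:large}. We consider first $\p$ and then $\ff$.

\begin{proposition}\label{prop:exc}
Let $\g$ be exceptional, and let $\h$ have a large ideal $\s$. Then $\V=\R I$ unless $(\g,\h)=(E_6,D_5)$. For this pair, $\V$ is spanned by the projections onto the two summands in entry 12.
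\end{proposition}
\begin{proof}
Let $D\in\V$. We first show that $D$ is scalar on $\p$. This is clear in the ten rows where $\p$ is irreducible. For $D_4\subset F_4$ and $D_4\subset E_6$, it follows from Lemma~\ref{lem:ideal}(1). In the other three rows, $\p$ has two summands of different dimensions, so $D$ is scalar on each of them.

For $B_3\subset F_4$, we have $\fk=\so(7)\oplus\so(2)\subset\so(9)$. The summands are $\R^7\otimes\R^2$ and the spin module. Each contains the plane of a short root, so Corollary~\ref{cor:conj}(2) applies.

For $B_4\subset E_6$ and $B_5\subset E_7$, the smaller summand is $\so(2k)\ominus\so(2k-1)$, where $k=5$ or $6$. Its elements are rotations in a single plane. They are therefore conjugate to multiples of the sum of the coroots of the orthogonal roots $\varepsilon_1\pm\varepsilon_2$. The larger summand is $(\so(2k)\oplus\fc)^\perp$. It contains the planes of two orthogonal roots $\gamma$ and $\delta$, obtained by changing four signs in a half-spin weight. Since $\su(2)_\gamma$ and $\su(2)_\delta$ commute, the sum of their coroots is conjugate into this summand. The roots orthogonal to a given root of $E_6$ or $E_7$ form an irreducible system, of type $A_5$ or $D_6$. Hence the Weyl group is transitive on pairs of orthogonal roots, and Lemma~\ref{lem:conj} equates the two scalars.

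We may now assume that $D|_\p=0$. There is nothing more to prove in the four rows with $\fc=0$. In the five rows with $\kappa=1/2$, the table shows that $\fc$ has no large simple ideal, so $D=0$ by Lemma~\ref{lem:ideal}(3). The rows $D_5\subset E_6$ and $E_6\subset E_7$ are settled by Lemma~\ref{lem:herm}, which gives entry 12. For $B_3\subset F_4$, $D_6\subset E_7$ and $E_7\subset E_8$, the centralizer $\fc$ lies in some $\su(2)_\alpha$, and $\p$ contains the plane of a root of the same length as $\alpha$. So $D=0$ by Corollary~\ref{cor:conj}(2).

The last row is $B_4\subset E_6$. Here the summand $\C^{16}$ is the complexification of the real spin module of $\so(9)$, and a generator of $\fc$ acts on it by a nonzero imaginary scalar. If $x\ne0$ is a real spinor, then taking imaginary parts shows that $\fk_x\subset\s$. Lemma~\ref{lem:ideal}(3) gives $D=0$.
\end{proof}

\section{The classification and the number of parameters}\label{sec:final}

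In this section, we assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:conj}(1), the $G$-g.o. cometrics are the positive definite elements of $\V(\g,\h)$. This holds for every global form of $G$ and for disconnected $H$. If $\h$ has no large simple ideal, then $\V=\R I$ by Theorem~\ref{thm:rigid}. Otherwise choose one such ideal. Up to an automorphism of $\g$, it appears in Table~\ref{tab:large}.

For each row of that table and every complementary ideal $\fr$, the space $\V$ has been computed. Propositions~\ref{prop:susu} and~\ref{prop:susp} give entries 1--3, Proposition~\ref{prop:sp} gives entries 4 and 5, Propositions~\ref{prop:soreal} and~\ref{prop:sosu} give entries 6--11, and Proposition~\ref{prop:exc} gives entry 12. They give $\V=\R I$ in all other cases.

Three members of Table~\ref{tab:two} have ambient algebra $\so(5)$ or $\so(6)$. For $n=2$, entries 6 and 7 are entries 5 and 4, with $\Lambda^2\C^2\oplus\R J=\spp(1)$. For $n=3$, entry 8 is entry 1 with $(d,q)=(3,1)$ and $\fr=0$. The stated families agree under these identifications.
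\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $I\in\V$, the positive definite elements span $\V$. Its dimension is three in entries 2 and 11, two in the other entries that admit a nonnormal metric, and one otherwise.
\end{proof}

\end{document}
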